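\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\renewcommand{\P}{\mathbb P}
\renewcommand{\i}{\mathbf i}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\f}{\mathbf f}
\newcommand{\F}{\mathbf F}
\newcommand{\h}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Schwarz's map for irreducible $F_2$]{Schwarz's map for Appell's second hypergeometric system: the irreducible case with half integers $c_1,c_2$}
\author{Claude}
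\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Among all irreducible Appell systems $\cF_2(a,b_1,b_2,c_1,c_2)$ with $c_1,c_2\in\frac12+\Z$ and complex $a,b_1,b_2$, we determine those whose Schwarz map has a single valued inverse. After normalizing $c_1,c_2$, there are exactly $75$. Their images are surfaces in the three-dimensional complex ball. We find equations of these surfaces and recover $x_1,x_2$ from automorphic functions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Write $\cF(a,b,c)$ for Gauss's equation
\[
[\theta(\theta+c-1)-x(\theta+a)(\theta+b)]f=0,\qquad \theta=x\,d/dx .
\]
If each of its exponent differences $1-c$, $c-a-b$, $a-b$ is $0$ or $\pm1/n$ with an integer $n\ge2$, then $x$ is a single valued function of the ratio of two solutions. Deligne and Mostow \cite{DM,Mo1} proved the analogous theorem for Lauricella's system $F_D$. Appell's second system $\cF_2(a,b_1,b_2,c_1,c_2)$ has rank four in two variables, so its Schwarz map $\f$ parametrizes a surface in $\P^3$. Here there is a global obstruction to a single valued inverse: distant sheets of the surface may cross.

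The systems whose image is a quadric were found in \cite{SY}, and those with finite irreducible monodromy in \cite{Ka}. Outside these classes, the inverse has been described for reducible examples. One with $a=c_1=c_2$ and third integer parameters is treated in \cite{MSTY,MT}. The closest work to ours is that of Matsumoto, Osafune and Terasoma \cite{MOT}. For
\begin{equation}\label{eq:MOT}
(a,b_1,b_2,c_1,c_2)=(\h,\tfrac14,\tfrac14,\h,\h)
\end{equation}
they show that the image satisfies a theta relation in $\C^2\times\mathbb H$, and they invert $\f$ by theta functions. Their method rests on reducibility.

In this paper we remove reducibility and let $a,b_1,b_2$ be complex. We assume only that $c_1,c_2\in\h+\Z$, and a classical transformation lets us take $c_1,c_2\le\h$. Theorem \ref{th:main} says that, for an irreducible system, \emph{the inverse of $\f$ is single valued if and only if $c_1=c_2=\h$, the numbers $a,b_1,b_2$ are real, and}
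\begin{equation}\label{eq:type}
(|3-12a|,\ |3-12b_1|,\ |3-12b_2|)
\end{equation}
\emph{is a permutation of one of}
\begin{equation}\label{eq:six}
(0,0,0),\quad(\h,\h,0),\quad(1,0,0),\quad(\tfrac32,\tfrac32,0),\quad(1,1,1),\quad(2,1,0),
\end{equation}
\emph{or is a permutation of $(2,2,1)$ with $a<\frac14$.} We call the unordered triple \eqref{eq:type} the \emph{type}. The list includes the quarter integer system $\cF_2(\frac14,\frac14,\frac14,\h,\h)$. For type $(\h,\h,0)$ the monodromy group is Zariski dense in a non-arithmetic lattice of $PU(3,1)$. We know of no earlier irreducible example with infinite monodromy whose image is not a quadric.

The main tool is a Gaussian integral depending on three variables $s_0,s_1,s_2$, whose restriction to $s_0=0$ solves $\cF_2$. It has the symmetry of a cube, and for special parameters it is a period of six weighted points on $\P^1$. Thus $s_0=0$ is an equation of the image, and $(s_2^2,s_1^2)$ is the inverse. Theorem \ref{th:image} makes this precise and identifies the image exactly for the types \eqref{eq:six}. Corollary \ref{cor:theta} writes one case in theta constants. The theta relation of \cite{MOT} is the form that $s_0=0$ takes at the boundary point \eqref{eq:MOT}; see Remark \ref{rem:MOT}.

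To exclude all other parameters, we find the discrete monodromy groups in Section \ref{sec:monod} and produce crossing sheets in Section \ref{sec:cross}. Testing discreteness on triangle subgroups is an idea of Mostow \cite{Mo2}. Iterated integration is used systematically to compare Deligne--Mostow groups in \cite{YZ,WYZ}, and Section \ref{sec:six} is in that spirit.

We do not classify the reducible systems, and the problem for arbitrary $c_1,c_2$ remains open.

\section{Appell's second system and its Schwarz map}

With $\theta_j=x_j\,\partial/\partial x_j$, the system $\cF_2(a,b_1,b_2,c_1,c_2)$ is
\[
[\theta_j(\theta_j+c_j-1)-x_j(a+\theta_1+\theta_2)(b_j+\theta_j)]f=0\qquad(j=1,2).
\]
It has rank four on
\[
X=\{x\in\C^2\mid x_1x_2(1-x_1)(1-x_2)(1-x_1-x_2)\ne0\}.
\]
A basis of its solution space $V$ defines Schwarz's map $\f:\widetilde X\to\P^3$ on the universal covering. Let $H\subset PGL_4(\C)$ be the projective monodromy group. We say that \emph{the inverse of $\f$ is single valued} if $\f(p)=\f(p')$ implies that $p,p'$ lie over the same point of $X$.

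\begin{fact}[\cite{Bo}, {\cite[\S3]{MSTY}}]\label{f:mon}
The system is irreducible if and only if none of $a$, $b_j$, $c_j-b_j$, $c_j-a$, $c_1+c_2-a$ is an integer. In that case the monodromy depends only on the parameters modulo $\Z$. The circuit transformations around $x_1=1$, $x_2=1$, $x_1+x_2=1$ have eigenvalues $1,1,1,e^{2\pi\i\delta}$, where respectively
\[
\delta=c_1-a-b_1+b_2,\quad c_2-a+b_1-b_2,\quad c_1+c_2-a-b_1-b_2 .
\]
For real parameters the intersection form gives an invariant non-degenerate Hermitian form. Changing the signs of all the parameters then gives the complex conjugate monodromy.
\end{fact}

We use three classical transformations. The indices $1,2$ may be exchanged. The automorphism $x\mapsto(\frac{x_1}{x_1-1},\frac{x_2}{1-x_1})$ of $X$ replaces $b_1$ by $c_1-b_1$. Finally, multiplying solutions by $x_1^{c_1-1}$ does not change $\f$, and it effects
\begin{equation}\label{eq:shift}
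(a,b_1,c_1)\mapsto(a+1-c_1,\ b_1+1-c_1,\ 2-c_1).
\end{equation}
So an irreducible system with $c_j\in\h+\Z$ can be normalized to satisfy
\begin{equation}\label{eq:ass}
c_1,c_2\in\{\h,-\h,-\tfrac32,\dots\},\qquad a,b_1,b_2\in\C-\h\Z .
\end{equation}
We assume \eqref{eq:ass} from now on. The following classical bases are obtained by substituting series in $x_1$ or $1/x_1$ into the system; see \cite{Er}.

\begin{fact}\label{f:local}
(1) The circuit transformation around $x_1=0$ has two-dimensional $(\pm1)$-eigenspaces $V_\pm$. Elements of $V_+$ and of $x_1^{c_1-1}V_-$ are holomorphic along $x_1=0$. Restriction identifies these spaces with the solution spaces of the irreducible equations $\cF(a,b_2,c_2)$ and $\cF(a+1-c_1,b_2,c_2)$ in $x_2$.

(2) Let $a-b_1\notin\h\Z$, and let $w_1,w_2$ be a basis of solutions of the irreducible equation $\cF(a-b_1,b_2,c_2)$. There is a unique basis of $V$ of the form
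\begin{gather*}
f_j=x_1^{-b_1}\big(w_j(x_2)+O(1/x_1)\big)\quad(j=1,2),\\
f_3=x_1^{-a}\big(1+O(1/x_1)\big),\qquad
f_4=x_1^{-a}(x_2/x_1)^{1-c_2}\big(1+O(1/x_1)\big).
\end{gather*}
The error terms are holomorphic in $(1/x_1,x_2)$, and the expansions persist under continuation in $x_2\ne0,1$.
\end{fact}

\begin{proposition}\label{p:ball}
Let the parameters be real.
\begin{enumerate}
\item $H$ preserves a ball $\B^3\subset\P^3$ and is Zariski dense in $PU(3,1)$. It is either discrete or dense.
\item If the image of $\f$ lies in the closed ball, then $c_1=c_2=\h$ and $(a,b_1,b_2)$ belongs to the cube $\cC=(0,\h)^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The spaces $V_\pm$ are orthogonal, and each carries the invariant form of its Gauss equation. By the interlacing criterion \cite{BH}, the form of $\cF(A,B,c_2)$ is definite exactly when $\sin2\pi A\,\sin2\pi B<0$. Hence just one of $V_\pm$ is definite, and the signature is $(3,1)$ up to sign.

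Suppose the three numbers $\delta$ of Fact \ref{f:mon} all lie in $\h\Z$. Their differences give $b_1,b_2\in\frac14+\h\Z$, and then $a\in\h\Z$, which is excluded. So $H$ contains a reflection with a non-real eigenvalue, and it preserves no real hyperbolic $3$-space. Being irreducible, it fixes no point of the closed ball and preserves no proper totally geodesic submanifold. Such a group is discrete or dense \cite[\S4]{CG}. The same applies to the real Zariski closure of $H$, which is infinite and therefore not discrete.

(2) Letting $x_1\to0$, we see that Schwarz's map of $\cF(a,b_2,c_2)$ takes values in an invariant disc. Pull back the hyperbolic metric of the disc. The Gauss--Bonnet formula gives
\[
(1-c_2)+|c_2-a-b_2|+|a-b_2|<1 .
\]
This forces $c_2=\h$ and $0<a,b_2<\h$. Now exchange the indices.
\end{proof}

\section{A system in three variables}

In this section and the next two, $c_1=c_2=\h$ and
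$\alpha=(\alpha_0,\alpha_1,\alpha_2)=(a,b_1,b_2)\in\cC$. Put
\begin{gather*}
Q(t)=t_0^2+t_1^2+t_2^2-2s_0t_1t_2-2s_1t_0t_2-2s_2t_0t_1,\\
I(s)=\int_{\R_{>0}^3}t_0^{2\alpha_0-1}t_1^{2\alpha_1-1}t_2^{2\alpha_2-1}e^{-Q(t)}\,dt .
\end{gather*}
The integral is holomorphic for $\mathrm{Re}\,s_k<\frac14$ $(k=0,1,2)$. Let
\[
\Delta=\det Q=1-s_0^2-s_1^2-s_2^2-2s_0s_1s_2,\qquad
M=\Big\{s\in\C^3\ \Big|\ \Delta\prod_k(1-s_k^2)\neq0\Big\}.
\]
Let $E\simeq(\Z/2\Z)^2$ be the group changing the signs of an even number of the $s_k$. The four functions $I(\varepsilon s)$, $\varepsilon\in E$, are the integrals over the orthants of $\R^3$.

\begin{fact}[\cite{GKZ}]\label{f:gkz}
As functions of the six coefficients of a ternary quadratic form, these integrals satisfy the $A$-hypergeometric system of the monomials $t_it_j$. This system has rank four. It is non-singular wherever no principal minor of the form vanishes.
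\end{fact}

The next lemma shows that the four functions are independent. Hence they span a local system $\mathcal V$ on $M$, on which $E$ acts. Let $\cM$ be the smooth part of $M/E$; it consists of the classes with at most one $s_k$ equal to zero. A basis of $\mathcal V$ defines a multi-valued meromorphic map $\F$ from $\cM$ to $\P^3$. Its projective monodromy group $G$ is generated by $E$ and the image of $\pi_1(M,0)$.

\begin{lemma}\label{l:res}
\begin{enumerate}
\item Under $(x_1,x_2)=(s_2^2,s_1^2)$, the space $X$ is the surface $s_0=0$ in $\cM$, and $\f$ is the restriction of $\F$.
\item The image $H'$ of $\pi_1(M\cap\{s_0=0\},0)$ is normal in $G$ and has finite index in $H$.
\item $H$ is discrete if and only if $G$ is discrete.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Expanding the exponential gives
\[
8I(0,s_1,s_2)=\sum_{m,n\ge0}\Gamma\big(a+\tfrac{m+n}2\big)\Gamma\big(b_1+\tfrac m2\big)\Gamma\big(b_2+\tfrac n2\big)\frac{(2s_2)^m(2s_1)^n}{m!\,n!}.
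\]
The four subseries with prescribed parities of $m,n$ form the standard basis of $V$ at the origin.

(2) The group $H$ is generated by $H'$ and $E$, and $E$ normalizes $H'$. Consider $s_0:M\to\C-\{\pm1\}$. Each fibre is the complement of the four lines $s_1=\pm1$, $s_2=\pm1$ and a smooth conic. The conic touches each line at a point that is not a vertex of the square. It meets the line at infinity in two points that lie on none of the four lines. So the family is equisingular, and $s_0$ is a fibre bundle. This proves normality.

(3) Suppose $H'$ is discrete. An element of $G$ close to the identity commutes with a finite set of generators of $H'$. Since $H'$ is Zariski dense, that element is trivial. The converse is clear.
\end{proof}

\begin{lemma}\label{l:sym}
Let $\alpha'$ be obtained from $\alpha$ by permutations and replacements $\alpha_k\mapsto\h-\alpha_k$. Then an automorphism of $\cM$ carries the map $\F$ for $\alpha$ into the map $\F$ for $\alpha'$, up to a projective transformation. For $\alpha_0\mapsto\h-\alpha_0$ it is
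\begin{equation}\label{eq:pivot}
s_0'=\frac{s_0+s_1s_2}{\sqrt{1-s_1^2}\sqrt{1-s_2^2}},\qquad
s_1'=\frac{\i s_1}{\sqrt{1-s_1^2}},\qquad
s_2'=\frac{\i s_2}{\sqrt{1-s_2^2}}.
\end{equation}
\end{lemma}

\begin{proof}
Permutations are evident. For $\nu=0,1$, Kummer's identity ${}_1F_1(A,C;z)=e^z{}_1F_1(C-A,C;-z)$ gives
\[
\int_\R\mathrm{sgn}(t)^\nu|t|^{2\alpha_0-1}e^{-t^2+2Lt}dt
=C_\nu e^{L^2}\int_\R\mathrm{sgn}(t)^\nu|t|^{-2\alpha_0}e^{-t^2+2\i Lt}dt,
\]
with constants $C_\nu\neq0$. For small $s$, apply this with $L=s_2t_1+s_1t_2$ to the four $E$-eigenfunctions in $\mathcal V$, and rescale $t_1,t_2$. We obtain the four eigenfunctions for $\alpha'$ at $s'$, up to constants and a common factor.

The ambiguity of the square roots in \eqref{eq:pivot} is the action of $E$. For $j=1,2$ we have $1-s_j'^2=(1-s_j^2)^{-1}$, and
\begin{equation}\label{eq:minors}
1-s_0'^2=\frac{\Delta(s)}{(1-s_1^2)(1-s_2^2)},\qquad
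\Delta(s')=\frac{1-s_0^2}{(1-s_1^2)(1-s_2^2)} .
\end{equation}
Thus \eqref{eq:pivot} is an involution of $M/E$, and it preserves the smooth part.
\end{proof}

These operations act on $u_k=3-12\alpha_k\in(-3,3)$ as signed permutations. Their orbits in $\cC$ are therefore the types.

\section{Six points on the projective line}\label{sec:six}

Let $\mu\in(0,1)^6$ with $\sum\mu_j=2$. A configuration $(e_1,\dots,e_6)$ on $\P^1$ is \emph{stable} if coinciding points always have total weight less than $1$. Let $Z_\mu$ be the space of stable configurations modulo $PGL_2(\C)$, and let $D_{ij}$ be the divisor $e_i=e_j$.

\begin{fact}[\cite{DM,Mo1}]\label{f:DM}
The periods $\int\prod_j(\xi-e_j)^{-\mu_j}d\xi$ span a four-dimensional space. They define a multi-valued map to $\B^3$, which extends continuously over $Z_\mu$.

Let $\Sigma$ be the symmetric group of a set of indices of equal weight. Suppose that, whenever $\mu_i+\mu_j<1$, the number $n_{ij}=(1-\mu_i-\mu_j)^{-1}$ lies in $\Z$, or lies in $\h\Z$ with $(ij)\in\Sigma$. Then the monodromy group $G_{\mu,\Sigma}$ of configurations modulo $\Sigma$ is a lattice. The period map is inverted by the quotient map
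\[
\Psi:\B^3\to\B^3/G_{\mu,\Sigma}\simeq Z_\mu/\Sigma .
\]
For $(ij)\notin\Sigma$, the ramification index of $\Psi$ along $D_{ij}$ is $n_{ij}$.
\end{fact}

We attach six points to $s$ in two ways.

\smallskip
\emph{Model I.} Put
\[
r(\xi)=s_2\xi+s_1,\qquad q_2(\xi)=\xi^2-2s_0\xi+1,\qquad q_1=q_2-r^2 .
\]
Let $e_1=0$ and $e_2=\infty$. Let $e_3,e_4$ be the roots of $q_1$, and let $e_5,e_6$ be those of $q_2$. The discriminant of $q_1$ is $-4\Delta$. So on $\cM$ at most one coincidence occurs, and it is between $\{e_3,e_4\}$ and $\{e_5,e_6\}$. With $r_j=r(e_j)$ we have $e_5e_6=1$, $r_j^2=(e_j-e_5)(e_j-e_6)$ for $j=3,4$, and
\begin{equation}\label{eq:I}
s_0=\frac{e_5+e_6}2,\qquad s_1=\frac{e_3r_4-e_4r_3}{e_3-e_4},\qquad s_2=\frac{r_3-r_4}{e_3-e_4}.
\end{equation}
Hence the configuration and the value of $r_3r_4/(e_3e_4)$ determine the point of $\cM$.

\smallskip
\emph{Model II.} Let $\la\ ,\ \ra$ be the polarization of the discriminant on quadratic polynomials. Any non-degenerate symmetric $3\times3$ matrix is the Gram matrix of a basis $\ell_0,\ell_1,\ell_2$, and the basis is unique up to sign and $PGL_2(\C)$. Take the matrix of $-4Q$, and let $e_{2k+1},e_{2k+2}$ be the roots of $\ell_k$. The six points are distinct for $s\in M$. With $e_{ij}=e_i-e_j$ we have, modulo $E$,
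\begin{equation}\label{eq:II}
s_0=\frac{e_{35}e_{46}+e_{36}e_{45}}{e_{34}e_{56}},\quad
s_1=\frac{e_{15}e_{26}+e_{16}e_{25}}{e_{12}e_{56}},\quad
s_2=\frac{e_{13}e_{24}+e_{14}e_{23}}{e_{12}e_{34}} .
\end{equation}
So $\cM$ is a Zariski open subset of the space of configurations of three unordered pairs.

\begin{proposition}\label{p:models}
If $\alpha_1+\alpha_2=\h$, then $\F$ is the period map of Model I with
\[
\mu=(1-2\alpha_1,\ 2\alpha_1,\ \alpha_0,\ \alpha_0,\ \h-\alpha_0,\ \h-\alpha_0).
\]
If $\alpha_0+\alpha_1+\alpha_2=\h$, then $\F$ is the period map of Model II with
\[
\mu=(2\alpha_0,2\alpha_0,2\alpha_1,2\alpha_1,2\alpha_2,2\alpha_2).
\]
In both cases $\F$ is holomorphic with values in $\B^3$, and $G$ is commensurable with the monodromy group of $\mu$.
\end{proposition}

\begin{proof}
In the first case take $s$ small and real, and put $t_1=\rho\xi$, $t_2=\rho$. The power of $\rho$ in the measure disappears, and $Q=t_0^2-2t_0\rho\,r(\xi)+\rho^2q_2(\xi)$. Integrating over $\rho\in\R$ and then over $t_0>0$ gives
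\[
I(s_0,s_1,s_2)+I(s_0,-s_1,-s_2)=\frac{\sqrt\pi\,\Gamma(\alpha_0)}2\int_0^\infty\xi^{2\alpha_1-1}q_1^{-\alpha_0}q_2^{\alpha_0-1/2}\,d\xi .
\]
In the second case take the $\ell_k$ real and positive definite, so that $s_k\le-1$. For $t\in\R^3_{>0}$,
\[
\int_0^\infty e^{-\rho^2Q(t)}d\rho=\frac1{2\sqrt\pi}\int_\R\frac{d\xi}{\sum t_k\ell_k(\xi)}
=\frac1{2\sqrt\pi}\int_\R\int_0^\infty e^{-\rho\sum t_k\ell_k(\xi)}d\rho\,d\xi .
\]
Since $\sum2\alpha_k=1$, polar coordinates yield
\[
I(s)=\frac{\prod\Gamma(2\alpha_k)}{2\sqrt\pi}\int_\R\prod_k\ell_k(\xi)^{-2\alpha_k}d\xi .
\]
In each case a non-zero element of $\mathcal V$ is a period. By Proposition \ref{p:ball}, $\mathcal V$ is irreducible under every subgroup of finite index in $G$. Therefore the two four-dimensional spaces coincide. Commensurability holds because Zariski open subsets of $\cM$ and $Z_\mu$ have a common finite unramified covering.
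\end{proof}

Table \ref{tab} lists one representative for each of seven types. Every row satisfies the hypothesis of Fact \ref{f:DM}. The second row gives the non-arithmetic lattice in $PU(3,1)$ found in \cite{DM}.

\begin{table}[htb]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}\hline
\text{type}&\alpha&\text{model}&\mu&\Sigma\text{ permutes}\\\hline
(0,0,0)&(\frac14,\frac14,\frac14)&\mathrm I&(2,2,1,1,1,1)/4&-\\
(\frac12,\frac12,0)&(\frac14,\frac5{24},\frac7{24})&\mathrm I&(7,5,3,3,3,3)/12&-\\
(1,0,0)&(\frac16,\frac14,\frac14)&\mathrm I&(3,3,1,1,2,2)/6&3,4\\
(\frac32,\frac32,0)&(\frac18,\frac18,\frac14)&\mathrm{II}&(1,1,1,1,2,2)/4&-\\
(1,1,1)&(\frac16,\frac16,\frac16)&\mathrm{II}&(1,1,1,1,1,1)/3&-\\
(2,1,0)&(\frac1{12},\frac16,\frac14)&\mathrm{II}&(1,1,2,2,3,3)/6&1,2\\
(2,2,1)&(\frac1{12},\frac1{12},\frac13)&\mathrm{II}&(1,1,1,1,4,4)/6&1,2,3,4\\\hline
\end{array}
\]
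\caption{The seven types}\label{tab}
\end{table}

\section{The monodromy of Schwarz's map}\label{sec:monod}

Write $\|\delta\|$ for the distance from $\delta\in\R$ to $\Z$. We need the right-angled part of the lists of Schwarz and Knapp. When a vertex is ideal, it is the classical criterion for Hecke groups.

\begin{fact}[\cite{Sc,Kn}]\label{f:tri}
Let an irreducible Gauss equation have real exponent differences $\h,\delta,\delta'$ with $\|\delta\|,\|\delta'\|\neq\h$. If its projective monodromy group is discrete, then $\{\|\delta\|,\|\delta'\|\}$ is one of
\[
\{\tfrac1m,\tfrac1n\}\quad(3\le m,n\le\infty),\qquad
\{\tfrac1k,\tfrac2k\}\quad(k\ge5\text{ odd}),\qquad\{\tfrac13,\tfrac25\},
\]
where $m,n,k$ are integers or, for $m$ and $n$, infinity.
\end{fact}

\begin{theorem}\label{th:disc}
For $\alpha\in\cC$, the group $H$ is discrete if and only if the type of $\alpha$ appears in Table \ref{tab}. In that case the limit set of $H$ is the whole sphere $\partial\B^3$.
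\end{theorem}

\begin{proof}
For the listed types, $G$ is a lattice by Lemma \ref{l:sym} and Proposition \ref{p:models}. Its infinite normal subgroup $H'$ has the same limit set as $G$.

Conversely, let $H$ be discrete. By Lemmas \ref{l:res} and \ref{l:sym}, it remains discrete after any signed permutation of $u=(u_0,u_1,u_2)$. To each vertex $\epsilon\in\{\pm1\}^3$ of a cube attach the number
\[
\delta_\epsilon=\tfrac14+\tfrac1{12}\,\epsilon\cdot u .
\]
Then $\delta_{-\epsilon}=\h-\delta_\epsilon$, and the values at the three neighbours of $\epsilon$ add up to $\delta_\epsilon+\h$. Call two neighbouring vertices \emph{linked} if the sum of their values is not $\h$.

\emph{Step 1: if $\epsilon,\epsilon'$ are linked, then Fact \ref{f:tri} applies to $\delta_\epsilon,\delta_{\epsilon'}$, provided neither has distance $\h$ from $\Z$.}
By symmetry we may take the vertices $(1,-1,\pm1)$. They are linked exactly when $a\ne b_1$. In that case $\cF(a-b_1,b_2,\h)$ is irreducible, with exponent differences $\h,\delta_\epsilon,\delta_{\epsilon'}$ up to sign. Use the basis of Fact \ref{f:local}(2). Loops in $x_2$ with $|x_1|$ large fix $f_3$ and multiply $f_4$ by $\pm1$. They act on $\la f_1,f_2\ra$ by the monodromy of this Gauss equation, whose determinants have absolute value $1$. Hence its projective monodromy group is discrete.

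\emph{Step 2: every $\delta_\epsilon$ lies in $\frac14\Z\cup\frac16\Z$.}
Let $\epsilon$ have $m$ unlinked neighbours. Then
\begin{equation}\label{eq:sum}
\sum_{\epsilon'\text{ linked to }\epsilon}\delta_{\epsilon'}=(m+1)\delta_\epsilon+\frac{1-m}2 .
\end{equation}
Suppose all the terms on the left lie in $\h\Z$. The claim for $\epsilon$ follows at once if $m\le2$, and $m=3$ gives $\delta_\epsilon=\frac14$.

Otherwise we may assume $\delta_\epsilon\notin\h\Z$ and choose a linked $\epsilon'$ with $\delta_{\epsilon'}\notin\h\Z$. Apply Step 1 to this edge and to the antipodal edge. Both $\|\delta_\epsilon\|$ and $\h-\|\delta_\epsilon\|$ then have the form $1/n$, or $2/k$ with $k$ odd. The only such pairs are $\{\frac14,\frac14\}$, $\{\frac16,\frac13\}$ and $\{\frac1{10},\frac25\}$.

In particular no vertex has $\|\delta\|=\frac15$. If $\|\delta_\epsilon\|=\frac25$, then Fact \ref{f:tri} shows that every linked neighbour has $\|\delta_{\epsilon'}\|\in\{\frac13,\h\}$. Now \eqref{eq:sum} gives $(m+1)\delta_\epsilon\in\frac16\Z$ with $m+1\le4$, which is impossible. The value $\frac1{10}$ is antipodal to $\frac25$, so it is excluded too.

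\emph{Step 3: the list.}
By Step 2, each $\epsilon\cdot u$ is an integer that is odd or divisible by $3$. Arrange that $3>u_0\ge u_1\ge u_2\ge0$, and put $n_k=u_0+u_1+u_2-2u_k$. Then
\[
n_2\ge n_1\ge|n_0|,\qquad n_1+n_2=2u_0<6,\qquad n_0+n_1+n_2=u_0+u_1+u_2 .
\]
Hence $n_1$ is $0$ or $1$.
\begin{itemize}
\item If $n_1=0$, then $u=(\frac{n_2}2,\frac{n_2}2,0)$ with $n_2\in\{0,1,3,5\}$.
\item If $n_1=1$, then $n_2\in\{1,3\}$. Also $n_0=\pm1$, because $n_0+n_1+n_2$ cannot be $2$ or $4$. This gives $(1,0,0)$, $(1,1,1)$, $(2,1,0)$, $(2,2,1)$.
\end{itemize}
It remains to exclude the type $(\frac52,\frac52,0)$. Take $a=b_2=\frac1{24}$. Loops in $x_2$ near $x_1=0$ preserve $V_+\oplus V_-$, and $V_-$ is definite. So the projective monodromy group of $\cF(a,b_2,\h)$ must be discrete. Its exponent differences are $\h,\frac5{12},0$, contrary to Fact \ref{f:tri}.
\end{proof}

\section{Self-intersections of the image}\label{sec:cross}

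We return to the general assumption \eqref{eq:ass}. The implicit function theorem gives the following lemma.

\begin{lemma}\label{l:cross}
Let $\phi_n,\psi_n$ be holomorphic maps from a neighbourhood of $0\in\C^2$ to $\P^3$, converging uniformly to immersions $\phi,\psi$. Suppose that $\phi(0)=\psi(0)$ and that the tangent planes there are different. Then, for large $n$, the set $\{(z,z')\mid\phi_n(z)=\psi_n(z')\}$ contains a curve near $(0,0)$.
\end{lemma}

\begin{proposition}\label{p:real}
If the inverse of $\f$ is single valued, then $a,b_1,b_2$ are real.
\end{proposition}

\begin{proof}
Otherwise one of $a\pm b_1$, $a\pm b_2$ is not real. By the classical transformations we may assume that $\beta=b_1-a\notin\R$.

The exponent differences of $\cF(a-b_1,b_2,c_2)$ at $1$ and $\infty$, suitably signed, have sum $c_2+2\beta$. So one of them, say $\delta$, is not real. Choose $w_1,w_2$ to be eigenvectors of the circuit transformation at that point. Then $w_1/w_2=z^\delta$ for a local coordinate $z$, and its branches take every value in $\C^*$.

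Use the coordinates $f_1,\dots,f_4$ of Fact \ref{f:local}(2). Put $\lambda=\pm2\pi\i/\beta$, with the sign that makes $\mathrm{Re}\,\lambda>0$. As $n\to\infty$,
\[
\phi_n(\zeta,x_2)=\f(e^{\zeta+n\lambda},x_2)\longrightarrow\big(w_1(x_2):w_2(x_2):e^{\beta\zeta}:0\big)
\]
locally uniformly. The limit is a local biholomorphism into the plane $\Pi=\{f_4=0\}$. Its image contains $\Pi^\circ=\Pi\cap\{f_1f_2f_3\ne0\}$.

Let $W\subset V$ be the $(-1)$-eigenspace for the circuit around $x_2=0$. It is spanned by $f_4$ and an element of $\la f_1,f_2\ra$. That element is proportional to neither $f_1$ nor $f_2$, since the Gauss equation is irreducible. So the line $L=\{W=0\}$ meets $\Pi^\circ$.

By Fact \ref{f:local}(1) with the indices exchanged, loops in $x_1$ near $x_2=0$ act irreducibly on $W$. Hence some $g\in H$ satisfies $gL=L$ and $g\Pi\ne\Pi$. A general point of $L$ lies in $\Pi^\circ\cap g\Pi^\circ$. By Lemma \ref{l:cross}, the maps $\phi_n$ and $g\phi_{2n}$, restricted to fixed small neighbourhoods, have a common value for large $n$. The two corresponding points of $X$ have different $|x_1|$. This is a contradiction.
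\end{proof}

\begin{proposition}\label{p:nec}
If the inverse of $\f$ is single valued, then $c_1=c_2=\h$, the triple $(a,b_1,b_2)$ lies in $\cC$, and its type appears in Table \ref{tab}.
\end{proposition}

\begin{proof}
The parameters are real by Proposition \ref{p:real}.

Suppose first that $H$ is dense in $PU(3,1)$. The sphere contains no holomorphic curve. So we can choose $p,p'$ over different points of $X$, at which $\f$ is an immersion, with $\f(p),\f(p')$ in the same open orbit. The stabilizer of a point of that orbit preserves no tangent plane. Hence some $g\in PU(3,1)$ sends $\f(p)$ to $\f(p')$ and makes the two tangent planes different. Approximating $g$ by elements of $H$, we get a contradiction from Lemma \ref{l:cross}. Thus $H$ is discrete.

By Fact \ref{f:mon} and \eqref{eq:shift}, the following operations change $H$ only by conjugacy or complex conjugation:
\begin{itemize}
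\item changing $c_1,c_2$ by integers;
\item adding to $(a,b_1,b_2)$ a vector in $(\h\Z)^3$ with integral sum;
\item replacing $(a,b_1,b_2)$ by its negative.
\end{itemize}
They bring any real parameters to $c_1=c_2=\h$ and $\alpha\in\cC$. By Theorem \ref{th:disc}, the limit set of $H$ is therefore $\partial\B^3$. Consequently the pairs of fixed points of loxodromic elements of $H$ are dense in $\partial\B^3\times\partial\B^3$; see \cite{Eb}.

Suppose that the image of $\f$ is not contained in the closed ball. Take a small open set of $X$ that a branch of $\f$ embeds as a surface $S$ outside the closed ball. Let $P\in S$ have tangent plane $T$. Choose general points $\xi_\pm\in P^\perp\cap\partial\B^3$. Then $\xi_-\notin T$, and the line $L=\{\xi_+,\xi_-\}^\perp$ meets $S$ transversally at $P$. These conditions are open. After moving $P$ slightly, we may therefore assume that $\xi_+$ and $\xi_-$ are the attracting and repelling fixed points of a loxodromic $\gamma\in H$.

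Write $\gamma=\mathrm{diag}(\lambda,U,\bar\lambda^{-1})$ with $|\lambda|>1$ and $U\in U(2)$, where $U$ acts on $L$. Pass to a sequence of exponents $n\to\infty$ for which $U^n\to1$. In the corresponding affine coordinates at $P$, the surface $S$ is a graph $y_-=\eta(y_+,y_0)$. Up to transformations tending to the identity, $\gamma^nS$ contains the graph
\[
y_-=\bar\lambda^{-n}\eta(\lambda^{-n}y_+,y_0).
\]
These graphs converge to the plane $y_-=0$, which is transversal to $S$. By Lemma \ref{l:cross}, $\gamma^nS\cap S$ contains a curve near $P$.

Since the inverse of $\f$ is single valued, $\gamma^n$ fixes this curve pointwise. But the fixed points of $\gamma^n$ near $P$ lie on $L$, which meets $S$ in an isolated point. This contradiction shows that the image lies in the closed ball. Now apply Proposition \ref{p:ball}(2) and Theorem \ref{th:disc}.
\end{proof}

\section{The inverse of Schwarz's map}

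In this section $c_1=c_2=\h$, except in Theorem \ref{th:main}. We use the fact that a meromorphic function on $\B^3$ with even divisor has a meromorphic square root.

\begin{theorem}\label{th:image}
Let $(a,b_1,b_2)\in\cC$ have one of the types \eqref{eq:six}. There is a $G$-invariant meromorphic map $\Xi:y\mapsto s(y)$ from $\B^3$ to $M/E$ that inverts $\F$. For the parameters in Table \ref{tab} it is given by \eqref{eq:I} or \eqref{eq:II} with $e=\Psi(y)$. For the others it is the composite of such a map with the automorphism of Lemma \ref{l:sym}.

Let $\Omega\subset\B^3$ be the open set where $\Xi$ is holomorphic with values in $\cM$. Then the image of $\f$ is a connected component of the analytic set
\[
\{y\in\Omega\mid s_0(y)^2=0\}.
\]
The inverse of $\f$ is single valued, and it is given by
\[
x_1=s_2(y)^2,\qquad x_2=s_1(y)^2 .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{l:sym}, it suffices to construct $\Xi$ for the first six rows of Table \ref{tab}. In Model II, the class of \eqref{eq:II} modulo $E$ is $\Sigma$-invariant, so we can compose it with $\Psi$.

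In Model I we also need a square root of the $\Sigma$-invariant function
\[
\Phi=\frac{(e_3-e_5)(e_3-e_6)(e_4-e_5)(e_4-e_6)}{(e_3e_4)^2}\qquad(e_1=0,\ e_2=\infty).
\]
Its divisor on $Z_\mu$ is $D_{35}+D_{36}+D_{45}+D_{46}$ plus an even divisor. No component is fixed pointwise by the transposition $(34)$. Along each of the four displayed components, the ramification index of $\Psi$ is $2$. Hence $\Phi\circ\Psi=\varphi^2$ for a meromorphic function $\varphi$ on $\B^3$, and $\varphi$ is holomorphic on the image of $\F$.

The universal covering of $\cM$ is connected. So we can fix the sign of $\varphi$ so that $\varphi\circ\F=r_3r_4/(e_3e_4)$ everywhere. Now \eqref{eq:I} expresses the coordinates $s_k^2$ and $s_0s_1s_2$ of $M/E$ in terms of $\Psi$ and $\varphi$.

In both models $\Xi$ is holomorphic on the image of $\F$, and $\Xi\circ\F$ is the covering projection onto $\cM$. This gives the $G$-invariance of $\Xi$. By Lemma \ref{l:res}(1), it also gives the formula for the inverse of $\f$.

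The image of $\f$ is connected and lies in the stated set. Conversely, take a path in that set starting in the image. The map $\Xi$ sends it to a path in $X$. Continue $\F$ along this path. The identity $\F\circ\Xi=\mathrm{id}$ holds near the initial point, and it persists by analytic continuation. So the whole path lies in the image of $\f$.
\end{proof}

For $\mu=(\frac13,\dots,\frac13)$, Matsumoto \cite{Ma} embeds $\B^3$ in the Siegel space of degree four and defines fifteen theta constants $\vartheta(ij;kl;mn)$, with $i<j$, $k<l$, $m<n$. He proves that their cubes $\Theta_{ij;kl;mn}$ are proportional to the products $e_{ij}e_{kl}e_{mn}$. Substituting into \eqref{eq:II} gives the following.

\begin{cor}\label{cor:theta}
For $\cF_2(\frac16,\frac16,\frac16,\h,\h)$, the equation of the image is
\[
\Theta_{12;35;46}+\Theta_{12;36;45}=0,
\]
and the inverse is
\[
x_1=\Big(\frac{\Theta_{13;24;56}+\Theta_{14;23;56}}{\Theta_{12;34;56}}\Big)^2,\qquad
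x_2=\Big(\frac{\Theta_{15;26;34}+\Theta_{16;25;34}}{\Theta_{12;34;56}}\Big)^2 .
\]
\end{cor}

For the last type, $\Psi$ forgets how $e_1,\dots,e_4$ are paired. The answer then depends on $a$.

\begin{proposition}\label{p:exc}
Let $(a,b_1,b_2)\in\cC$ have type $(2,2,1)$. The inverse of $\f$ is single valued for $a=\frac1{12},\frac16$. It is not single valued for $a=\frac13,\frac5{12}$.
\end{proposition}

\begin{proof}
By the classical transformations, it suffices to treat one system for each value of $a$. Use the last row of Table \ref{tab}, with $e_5=0$ and $e_6=\infty$. Then $\Psi$ gives the unordered set $\{e_1,\dots,e_4\}$ up to a common factor. Put
\[
A=e_1+e_2,\quad B=e_1e_2,\quad A'=e_3+e_4,\quad B'=e_3e_4 .
\]
The Gram matrix of $\xi^2-A\xi+B$, $\xi^2-A'\xi+B'$, $-\xi$ is
\[
\begin{pmatrix}A^2-4B&AA'-2B-2B'&A\\ AA'-2B-2B'&A'^2-4B'&A'\\ A&A'&1\end{pmatrix}.
\]
It is non-degenerate exactly when $B\neq B'$. On $\cM$, at most one entry above the diagonal vanishes.

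Let $\{i,j,k\}=\{0,1,2\}$. By Lemmas \ref{l:res} and \ref{l:sym}, the surface $s_k=0$ carries a system with $a=\alpha_k$. The surface $s_k+s_is_j=0$, on which a cofactor vanishes, carries one with $a=\h-\alpha_k$. We obtain the following equations for $X$:
\[
\begin{array}{ll}
a=\frac1{12}:&A'=0,\\[1mm]
a=\frac16:&B+B'=0,\\[1mm]
a=\frac5{12}:&A(B+B')=2BA'.
\end{array}
\]

\emph{The case $a=\frac1{12}$.} On $X$ we have $A\ne0$. So $\{e_3,e_4\}$ is the only pair with sum zero among the four distinct numbers. Thus $\Psi$ determines the point of $X$.

\emph{The case $a=\frac16$.} On $X$ we have $AA'\neq0$. The relation $e_1e_2+e_3e_4=0$ holds for only one pairing, since
\[
(e_1e_2+e_3e_4)-(e_1e_3+e_2e_4)=e_{14}e_{23}\ne0 .
\]
It remains to tell the two pairs apart. Consider the symmetric function $BB'/(B+B'+AA')^2$. It has simple zeros along $D_{j5}$ and $D_{j6}$ $(j\le4)$, where the ramification index of $\Psi$ is $6$. It has a double pole along a quadric that no non-trivial permutation fixes pointwise. So its pull-back to $\B^3$ has a meromorphic square root $\varphi$, which is holomorphic on the image of $\f$.

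Label the six points continuously on $\widetilde X$. Then $\varphi\circ\f=\pm\i B/(AA')$ with a constant sign. Exchanging the two pairs changes the sign of the non-zero number $B/(AA')$. Hence $\Psi$ and $\varphi$ determine the point of $X$.

\emph{The case $a=\frac5{12}$.} We first show that $G_{\mu,\Sigma}\subset H$. The space of four unordered points in $\C^*$ is the complement of two irreducible hypersurfaces in $\C^4$. So $G_{\mu,\Sigma}$ is normally generated by a half twist of $e_3,e_4$ and a loop of $e_3$ around $0$.

A half twist acts with order $3$, so it is the square of the corresponding full twist. Hence $G_{\mu,\Sigma}$ equals the monodromy group of labelled configurations, and it lies in $G$.

The surface $X$ meets the divisors $A'^2=4B'$ and $B'=0$ transversally at general points of the intersection. In the coordinates \eqref{eq:pivot}, these divisors are $s_2'^2=1$ and $\Delta(s')=0$; see \eqref{eq:minors}. So $H'$ contains both normal generators. Since $H'$ is normal in $G$, we conclude that $G_{\mu,\Sigma}\subset H$.

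The equation of $X$ is irreducible as a cubic in $e_1,\dots,e_4$. Thus every labelled configuration over $X$ is reached from $\widetilde X$. Now
\[
(e_1,e_2,e_3,e_4)=(3,45,10,-18)\quad\text{and}\quad(3,-18,10,45)
\]
both satisfy this equation, with $AA'(B-B')\neq0$. They define different points of $X$, because $s_1^2=A^2/(A^2-4B)$ equals $\frac{64}{49}$ and $\frac{25}{49}$ respectively. Their underlying sets agree, so their images under $\f$ are equivalent under $G_{\mu,\Sigma}\subset H$. Hence the inverse is not single valued.

\emph{The case $a=\frac13$.} Here we use Model I with $\alpha=(\frac13,\frac5{12},\frac1{12})$, so that $\mu=(1,5,2,2,1,1)/6$. On $X$ we have $e_5=\i$ and $e_6=-\i$. Distinct non-zero $e_3,e_4$ with $e_3+e_4\ne0$, together with a choice of $r_3r_4$, give a point of $X$.

Fix $e_4=5$, and move $e_3$ once around the circle $|e_3-\frac{\i}2|=\frac34$. This circle encloses only $e_1=0$ and $e_5=\i$. The two independent periods along arcs joining $e_2$ to $e_4$ and $e_4$ to $e_6$, outside the circle, are unchanged. The period from $e_1$ to $e_5$ is multiplied by $e^{-2\pi\i/3}$. The circuit matrix is a product of two reflections of order two, so its determinant is $1$. Its remaining eigenvalue is therefore $e^{2\pi\i/3}$, and it has order $3$.

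After three turns the periods return to their initial values, while $r_3r_4$ has changed sign. By \eqref{eq:I}, the value of $x_1=s_2^2$ has changed. So $\f$ takes the same value over two different points of $X$.
\end{proof}

Combining Proposition \ref{p:nec}, Theorem \ref{th:image} and Proposition \ref{p:exc}, we obtain the main theorem.

\begin{theorem}\label{th:main}
Let $c_1,c_2\in\{\h,-\h,-\frac32,\dots\}$ and $a,b_1,b_2\in\C-\h\Z$. Schwarz's map for $\cF_2(a,b_1,b_2,c_1,c_2)$ has a single valued inverse if and only if $c_1=c_2=\h$, the numbers $a,b_1,b_2$ are real, and one of the following holds:
\begin{enumerate}
\item the type \eqref{eq:type} is one of \eqref{eq:six};
\item the type is $(2,2,1)$ and $a<\frac14$.
\end{enumerate}
There are $1+12+6+12+8+24+12=75$ such triples $(a,b_1,b_2)$.
\end{theorem}

\begin{remark}\label{rem:MOT}
The parameters \eqref{eq:MOT} lie on the boundary of $\cC$ and have type $(3,0,0)$. There the integrand of Model I becomes the elliptic differential $d\xi/\sqrt{\xi q_1(\xi)}$. The points $e_5,e_6$ have weight zero, and they serve only as endpoints of two incomplete integrals $y_1,y_2$. For a suitable period basis, $\xi$ is a constant multiple of $\vartheta_{11}(y,\tau)^2/\vartheta_{00}(y,\tau)^2$. The equation $s_0=0$, that is $e_5+e_6=0$, then becomes
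\[
\vartheta_{11}(y_1,\tau)^2\vartheta_{00}(y_2,\tau)^2+\vartheta_{00}(y_1,\tau)^2\vartheta_{11}(y_2,\tau)^2=0 .
\]
In suitable coordinates, the relation of \cite{MOT} is one of the two factors of this equation.
\end{remark}

\begin{thebibliography}{MSTY}
\bibitem[BH]{BH} F. Beukers and G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, Invent. Math. 95 (1989), 325--354.
\bibitem[Bo]{Bo} E. Bod, Algebraicity of the Appell--Lauricella and Horn hypergeometric functions, J. Differential Equations 252 (2012), 541--566.
\bibitem[CG]{CG} S. S. Chen and L. Greenberg, Hyperbolic spaces, in: Contributions to Analysis, Academic Press, 1974, 49--87.
\bibitem[DM]{DM} P. Deligne and G. D. Mostow, Monodromy of hypergeometric functions and non-lattice integral monodromy, Publ. Math. IH\'ES 63 (1986), 5--89.
\bibitem[Eb]{Eb} P. Eberlein, Geodesic flows on negatively curved manifolds I, Ann. of Math. 95 (1972), 492--510.
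\bibitem[Er]{Er} A. Erd\'elyi, Hypergeometric functions of two variables, Acta Math. 83 (1950), 131--164.
\bibitem[GKZ]{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, Hypergeometric functions and toral manifolds, Funct. Anal. Appl. 23 (1989), 94--106.
\bibitem[Ka]{Ka} M. Kato, Appell's hypergeometric systems $F_2$ with finite irreducible monodromy groups, Kyushu J. Math. 54 (2000), 279--305.
\bibitem[Kn]{Kn} A. W. Knapp, Doubly generated Fuchsian groups, Michigan Math. J. 15 (1968), 289--304.
\bibitem[Ma]{Ma} K. Matsumoto, Theta constants associated with the cyclic triple coverings of the complex projective line branching at six points, Publ. RIMS 37 (2001), 419--440.
\bibitem[MOT]{MOT} K. Matsumoto, S. Osafune and T. Terasoma, Schwarz's map for Appell's second hypergeometric system with quarter integer parameters, Tohoku Math. J. 74 (2022), 109--149.
\bibitem[MSTY]{MSTY} K. Matsumoto, T. Sasaki, T. Terasoma and M. Yoshida, An example of Schwarz map of reducible Appell's hypergeometric equation $E_2$ in two variables, J. Math. Soc. Japan 69 (2017), 563--595.
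\bibitem[MT]{MT} K. Matsumoto and T. Terasoma, Period map of triple coverings of $\mathbf P^2$ and mixed Hodge structures, arXiv:1704.01675.
\bibitem[Mo1]{Mo1} G. D. Mostow, Generalized Picard lattices arising from half-integral conditions, Publ. Math. IH\'ES 63 (1986), 91--106.
\bibitem[Mo2]{Mo2} G. D. Mostow, On discontinuous action of monodromy groups on the complex $n$-ball, J. Amer. Math. Soc. 1 (1988), 555--586.
\bibitem[SY]{SY} T. Sasaki and M. Yoshida, Linear differential equations in two variables of rank four I, Math. Ann. 282 (1988), 69--93.
\bibitem[Sc]{Sc} H. A. Schwarz, Ueber diejenigen F\"alle, in welchen die Gaussische hypergeometrische Reihe eine algebraische Function ihres vierten Elementes darstellt, J. Reine Angew. Math. 75 (1873), 292--335.
\bibitem[WYZ]{WYZ} S. Wang, C. Yu and Z. Zheng, Double integrals and transformation formulas for Appell--Lauricella hypergeometric functions $F_D$, arXiv:2602.03601.
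\bibitem[YZ]{YZ} C. Yu and Z. Zheng, Commensurability among Deligne--Mostow monodromy groups, arXiv:2411.09682.
\end{thebibliography}
\end{document}
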